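\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\begin{center}
{\large\bf A Short Proof of the Stability of Generalized Tur\'an
Expressions of Eulerian and Narayana Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao and Liu settled two conjectures of Liu and Yan by proving that
generalized Tur\'an expressions are generalized stable for a class of
Eulerian-type polynomials and for the generalized Narayana polynomials.
We give short, self-contained proofs of both results in full generality.
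In the Eulerian case, one identity makes the required positivity visible
without expanding any real part. In the Narayana case, one induction with
the triangle inequality suffices, and it also covers the endpoint $r=1/2$
of the parameter range.

\medskip
\noindent\emph{AMS Classification 2020:} 26C10, 05A20, 30C15

\section{Introduction}

A real polynomial is weakly Hurwitz stable if it has no zero with positive
real part. This paper concerns that property for certain expressions in the
Eulerian polynomials $\widetilde A_n(z)$ and the Narayana polynomials
$N_n(z)$. These are determined by $\widetilde A_0=N_0=1$, $N_1=z$ and, for
$n\ge1$,
\begin{align}
\widetilde A_n(z)&=nz\widetilde A_{n-1}(z)+z(1-z)\widetilde A_{n-1}'(z),
\label{eq:A}\\
(n+2)N_{n+1}(z)&=(2n+1)(1+z)N_n(z)-(n-1)(1-z)^2N_{n-1}(z).\notag
\end{align}

We begin with some background. The strong Tur\'an expressions of a polynomial
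sequence $(f_n(z))_{n\ge0}$ are
\[
\cT_{n,m}(f;z)=f_m(z)f_n(z)-f_{m-1}(z)f_{n+1}(z),\qquad 1\le m\le n.
\]
The nonzero coefficients of a weakly Hurwitz stable polynomial share one
sign, so stability of these expressions refines coefficientwise
log-convexity or log-concavity. The case $m=n$ was studied by
Fisk~\cite{Fisk}, by Chasse, Grabarek and Visontai~\cite{CGV}, and by
Zhu~\cite{Zhu}. Liu and Yan~\cite{LY} treated all $m\le n$ for several
families. They left the next two statements as their Conjectures~4.1
and~4.3, and Gao and Liu~\cite{GL} proved both.

\begin{thm}\label{thm:A}
The polynomials $\cT_{n,m}(\widetilde A;z)$, $1\le m\le n$, are weakly
Hurwitz stable.
\end{thm}

\begin{thm}\label{thm:N}
The polynomials $\cT_{n,m}(N;z)$, $1\le m\le n$, are weakly Hurwitz stable.
\end{thm}

Gao and Liu obtained these from two more general theorems, for which we need
some notation. Let $\lambda$ and $\mu$ be partitions of the same integer,
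the shorter one padded with zeros so that both have length $s$. Write
$\lambda\unrhd\mu$ if
$\lambda_1+\dots+\lambda_k\ge\mu_1+\dots+\mu_k$ for all $k$. The generalized
Tur\'an expression of such a pair is
\[
\cT_{\lambda,\mu}(f;z)=\prod_{i=1}^s f_{\mu_i}(z)-\prod_{i=1}^s f_{\lambda_i}(z).
\]
The choice $\lambda=(n+1,m-1)$, $\mu=(n,m)$ gives $\cT_{n,m}(f;z)$. Put
\[
\cH=\{z\in\mathbb C:\Rea z\ge0,\ z\ne0\}.
\]
As in \cite{GL,Zhu}, a real polynomial is called generalized stable if it
has no zero in $\cH$. Following \cite{GL}, we also count the zero polynomial
as generalized stable. For real-rooted $f$ and $g$ of degrees $n-1$ and $n$,
with zeros $\alpha_i$ and $\beta_i$ respectively, $f\preceq g$ means
$\beta_1\ge\alpha_1\ge\beta_2\ge\dots\ge\alpha_{n-1}\ge\beta_n$.

\begin{thm}\label{thm:E}
Let $(E_n(z))_{n\ge0}$ be polynomials with nonnegative coefficients such
that $E_0=1$ and, for $n\ge1$, we have $\deg E_n=n$, $E_{n-1}\preceq E_n$ and
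\begin{equation}\label{eq:E}
E_n(z)=[a_1n+a_2+(b_1n+b_2)z]E_{n-1}(z)+z(a_3+b_3z)E_{n-1}'(z),
\end{equation}
where the real parameters satisfy
\begin{equation}\label{eq:par}
a_1\ge0,\qquad a_1+a_3\ge0,\qquad a_1+2a_3\ge0,\qquad b_1\ge|b_3|.
\end{equation}
Then $\cT_{\lambda,\mu}(E;z)$ is generalized stable whenever
$\lambda\unrhd\mu$.
\end{thm}

\begin{thm}\label{thm:Nr}
Let $r\ge1/2$. Define the generalized Narayana polynomials by
$N^{(r)}_0=1$, $N^{(r)}_1=z$ and, for $n\ge1$,
\begin{equation}\label{eq:Nr}
(n+2r)N^{(r)}_{n+1}=(2n+2r-1)(1+z)N^{(r)}_n-(n-1)(1-z)^2N^{(r)}_{n-1}.
\end{equation}
Then $\cT_{\lambda,\mu}(N^{(r)};z)$ is generalized stable whenever
$\lambda\unrhd\mu$.
\end{thm}

These are Theorems~1.3 and~1.4 of \cite{GL}, except that $r>1/2$ is assumed
there. Our purpose is to prove them more simply. We keep Gao and Liu's
reduction to the inequality $|f_{n-1}f_{n+1}|>|f_n|^2$ on $\cH$. The
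difficulty lies in that inequality, and we simplify its proof for both
families.

For Theorem~\ref{thm:E}, Gao and Liu follow Zhu~\cite{Zhu} in using partial
fractions. They then expand a real part as a quartic in $\Rea z$ and
$\operatorname{Im}z$, and obtain strictness by separating cases. We keep the
partial fractions, but write each resulting term with a nonzero pole as a
nonnegative combination of three functions whose real parts are positive by
inspection.

For Theorem~\ref{thm:Nr}, Gao and Liu introduce two auxiliary polynomial
sequences, prove a growth estimate, expand a Tur\'an expression as a weighted
sum of squares, and bound it term by term \cite[Lemmas~4.1--4.3]{GL}. The
shortest earlier route we know is implicit in the work of Ding, Newton and
Zeng \cite[Section~3]{DNZ} on Gegenbauer polynomials. They show that two
sequences of rational functions have nonnegative Taylor coefficients, obtain
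convergence from the location of the Gegenbauer zeros, and examine the case
of equality. We instead fix $z$ and bound the increments of one sequence of
complex numbers. This single bound gives both the nonvanishing of
$N_n^{(r)}(z)$ and the strict inequality. It needs no sum of squares, no
power series and no facts about orthogonal polynomials.
Remark~\ref{rem:credit} records what the three arguments have in common.

Section~\ref{sec:pre} contains the reduction. Theorems~\ref{thm:E}
and~\ref{thm:A} are proved in Section~\ref{sec:E}, and
Theorems~\ref{thm:Nr} and~\ref{thm:N} in Section~\ref{sec:N}.

\section{Preliminaries}\label{sec:pre}

In this section we reduce stability to a comparison of consecutive ratios.
For a sequence $(f_n)_{n\ge0}$ of nonzero real polynomials and $n\ge1$, put
\[
R_n=\frac{f_n}{f_{n-1}},\qquad
Q_n=\frac{R_{n+1}}{R_n}=\frac{f_{n-1}f_{n+1}}{f_n^2}.
\]
The following criterion is due to Gao and Liu \cite[Proposition~2.2]{GL}.
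In place of their computation with conjugate partitions, we use Muirhead's
classical method of moving one unit at a time \cite[Section~2.19]{HLP}.

\begin{prop}\label{prop:crit}
Suppose that no $f_n$ has a zero in $\cH$ and that, for each $n\ge1$, either
$Q_n\equiv1$ or $|Q_n|>1$ on $\cH$. If $\lambda\unrhd\mu$, then
$\cT_{\lambda,\mu}(f;z)$ is generalized stable. It is nonzero if
$\lambda\ne\mu$ and no $Q_n$ is identically~$1$.
\end{prop}

\begin{proof}
Let $\nu\ne\mu$ be a vector of $s$ nonnegative integers with the same total
as $\mu$ and with partial sums at least those of $\mu$. Take the least $i$
with $\nu_i>\mu_i$ and the least $j$ with $\nu_j<\mu_j$. Then $i<j$, so
$\nu_i>\mu_i\ge\mu_j>\nu_j$. For $i\le k<j$, the $k$th partial sum of $\nu$
exceeds that of $\mu$. Hence replacing $(\nu_i,\nu_j)$ by
$(\nu_i-1,\nu_j+1)$ preserves the partial sum inequalities. This move lowers
$\sum_k|\nu_k-\mu_k|$ and divides $\prod_k f_{\nu_k}$ by the nonempty product
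\[
R_{\nu_i}/R_{\nu_j+1}=Q_{\nu_j+1}\cdots Q_{\nu_i-1}.
\]
Finitely many moves lead from $\lambda$ to $\mu$, so
$\prod_k f_{\lambda_k}/\prod_k f_{\mu_k}$ is a product of functions $Q_n$,
nonempty if $\lambda\neq\mu$. If every factor is identically $1$, then
$\cT_{\lambda,\mu}\equiv0$. Otherwise the product has modulus greater than
$1$ on $\cH$, and $\cT_{\lambda,\mu}$ has no zero there.
\end{proof}

\section{Eulerian polynomials}\label{sec:E}

This section is devoted to Theorems~\ref{thm:E} and~\ref{thm:A}. Assume
\eqref{eq:par}, and for $t\ge0$ let
\[
K_t(z)=\frac{a_1+b_1z}{z+t}+\frac{z(a_3+b_3z)}{(z+t)^2}.
\]
The next lemma uses only that the right half-plane is closed under sums and
reciprocals, a device familiar from the theory of positive real functions.

\begin{lem}\label{lem:K}
If $t>0$, then either $K_t\equiv0$ or $\Rea K_t>0$ on $\cH$.
\end{lem}

\begin{proof}
Put $w=z/t$. Comparing the coefficients of $a_1,a_3,b_1,b_3$ shows that
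\begin{align*}
2K_t(z)={}&\frac{a_1}{t}\cdot\frac{w+2}{(w+1)^2}
+(b_1+b_3)\,\frac{w(2w+1)}{(w+1)^2}\\
&+\Bigl(\frac{a_1+2a_3}{t}+b_1-b_3\Bigr)\frac{w}{(w+1)^2}.
\end{align*}
The three weights are nonnegative by \eqref{eq:par}. The three functions of
$w$ are the reciprocals of
\[
w+\frac1{w+2},\qquad w^{-1}+\frac1{w^{-1}+2},\qquad w+2+w^{-1},
\]
each of which has positive real part for $w\in\cH$.
\end{proof}

We now combine the lemma with the partial fraction argument of
Zhu~\cite[Theorem~1.6]{Zhu}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Each $E_n$ is real-rooted with nonnegative coefficients, so its zeros are
nonpositive and lie outside $\cH$. Fix $n\ge1$. By interlacing,
\[
\frac1{R_n}=\frac{E_{n-1}}{E_n}=\sum_i\frac{c_i}{z+t_i}
\qquad\text{with } c_i>0,\ t_i\ge0.
\]
Indeed, once common factors are cancelled, the zeros and poles alternate
strictly. The residue at the $k$th largest pole is then a quotient with
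$k-1$ negative factors in both numerator and denominator.

Divide \eqref{eq:E} by $E_{n-1}$ and subtract the result from the same
equation for $n+1$. This gives
$R_{n+1}-R_n=a_1+b_1z+z(a_3+b_3z)R_n'/R_n$. Dividing by $R_n$, we get
\begin{equation}\label{eq:Q}
Q_n-1=\frac{a_1+b_1z}{R_n}-z(a_3+b_3z)\Bigl(\frac1{R_n}\Bigr)'
=\sum_ic_iK_{t_i}.
\end{equation}
The function $K_0=b_1+b_3+(a_1+a_3)/z$ has nonnegative real part on $\cH$,
and it has no zero there unless it vanishes identically. With
Lemma~\ref{lem:K}, this shows that $\Rea Q_n\ge1$ on $\cH$. Hence $|Q_n|>1$
on $\cH$ unless $Q_n(z_0)=1$ for some $z_0\in\cH$.

Suppose there is such a $z_0$. Taking real parts in \eqref{eq:Q} at $z_0$
and using Lemma~\ref{lem:K}, we find that $K_{t_i}\equiv0$ whenever $t_i>0$.
So $Q_n-1$ is a constant multiple of $K_0$ that vanishes at $z_0$, and
therefore $Q_n\equiv1$. Proposition~\ref{prop:crit} now applies.
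\end{proof}

Theorem~\ref{thm:A} is contained in the following corollary. The interlacing
it relies on is classical, and we include the usual argument.

\begin{cor}
If $\lambda\unrhd\mu$ and $\lambda\ne\mu$, then
$\cT_{\lambda,\mu}(\widetilde A;z)$ has no zero in $\cH$.
\end{cor}

\begin{proof}
Recurrence \eqref{eq:A} is \eqref{eq:E} with $a_1=a_2=b_2=0$, $a_3=b_1=1$
and $b_3=-1$. We have $\widetilde A_0=1\preceq z=\widetilde A_1$. Let
$n\ge2$ and suppose that $\widetilde A_{n-1}=\prod_{i=1}^{n-1}(z+t_i)$ with
$0=t_1<\dots<t_{n-1}$. Then
\[
\frac{\widetilde A_n}{z\widetilde A_{n-1}}
=1+\sum_{i=1}^{n-1}\frac{1+t_i}{z+t_i}.
\]
The right side changes sign between any two consecutive poles and on
$(-\infty,-t_{n-1})$. Also $\widetilde A_n(0)=0$. Thus $\widetilde A_n$ is
monic of degree $n$, its zeros are simple and nonpositive, and
$\widetilde A_{n-1}\preceq\widetilde A_n$. By induction, the hypotheses of
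Theorem~\ref{thm:E} hold. Finally, $\widetilde A_n(1)=n!$ gives
$Q_n(1)=(n+1)/n\ne1$, so the expression is nonzero by
Proposition~\ref{prop:crit}.
\end{proof}

\section{Narayana polynomials}\label{sec:N}

We turn to Theorems~\ref{thm:Nr} and~\ref{thm:N}. The idea is to compare two
sequences starting at $0$: a real sequence $\gamma_n$ that moves straight
towards $1$, and a complex sequence $h_n$ whose steps are no longer than
those of $\gamma_n$. Measured by distance to $1$, the second can only fall
further behind the first.

\begin{lem}\label{lem:h}
Let $0=\gamma_1<\gamma_2<\cdots<1$, and suppose that
$\rho_n=\gamma_n(1-\gamma_{n-1})$ is nondecreasing for $n\ge2$. Let
$u\in\mathbb C$ with $|u|\le1$ and $u\ne1$. Then
\begin{equation}\label{eq:h}
h_1=0,\qquad h_n(1-h_{n-1})=\rho_nu\quad(n\ge2)
\end{equation}
defines a sequence with $|h_n|<1$, and $|1-h_n|/(1-\gamma_n)$ is strictly
increasing for $n\ge1$.
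\end{lem}

\begin{proof}
We prove by induction that
\begin{equation}\label{eq:step}
|h_n-h_{n-1}|\le\gamma_n-\gamma_{n-1}\qquad(n\ge2).
\end{equation}
This holds for $n=2$, since $h_2=\gamma_2u$. Suppose it holds up to $n$.
Summing gives $|h_n|\le\gamma_n<1$, so $h_{n+1}$ is defined. The difference
of two consecutive instances of \eqref{eq:h} is
\begin{equation}\label{eq:diff}
(1-h_n)(h_{n+1}-h_n)=(\rho_{n+1}-\rho_n)u+h_n(h_n-h_{n-1}).
\end{equation}
Therefore
\begin{align*}
(1-\gamma_n)|h_{n+1}-h_n|
&\le\rho_{n+1}-\rho_n+\gamma_n(\gamma_n-\gamma_{n-1})\\
&=(1-\gamma_n)(\gamma_{n+1}-\gamma_n),
\end{align*}
which completes the induction.

By \eqref{eq:step} and the triangle inequality, the lag
$e_n=|1-h_n|-(1-\gamma_n)$ is nondecreasing. Moreover, $e_1=0$ and
$e_2\ge\gamma_2(1-\Rea u)>0$. Since $1-\gamma_n$ is positive and strictly
decreasing, $|1-h_n|/(1-\gamma_n)=1+e_n/(1-\gamma_n)$ is strictly increasing.
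\end{proof}

It remains to recognize these quotients in the Narayana recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:Nr}]
Fix $z\in\cH$, write $f_n=N_n^{(r)}(z)$, and put
\[
u=\Bigl(\frac{1-z}{1+z}\Bigr)^2,\qquad \gamma_n=\frac{n-1}{2n+2r-1}.
\]
Then $|u|\le1$, $u\ne1$ and $0=\gamma_1<\gamma_2<\cdots<1$. Since $r\ge1/2$,
\[
\rho_n=\frac14\Bigl(1-\frac{4r^2-1}{(2n+2r-1)(2n+2r-3)}\Bigr)
\]
is nondecreasing for $n\ge2$. So Lemma~\ref{lem:h} applies. We claim that
\begin{equation}\label{eq:ratio}
(1-\gamma_n)f_{n+1}=(1+z)(1-h_n)f_n\qquad(n\ge1).
\end{equation}
After division by $2n+2r-1$, recurrence \eqref{eq:Nr} reads
\[
(1-\gamma_n)f_{n+1}=(1+z)\bigl(f_n-\gamma_nu(1+z)f_{n-1}\bigr).
\]
For $n=1$ this is \eqref{eq:ratio}. For $n\ge2$, the preceding instance of
\eqref{eq:ratio} gives
$\gamma_nu(1+z)f_{n-1}=\rho_nuf_n/(1-h_{n-1})=h_nf_n$, and the claim follows.

Since $f_0=1$ and $f_1=z\ne0$, equation \eqref{eq:ratio} shows that no $f_n$
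vanishes. It also gives
\[
|R_{n+1}|=|1+z|\,\frac{|1-h_n|}{1-\gamma_n}\qquad(n\ge1),
\]
which is strictly increasing by Lemma~\ref{lem:h}. As
$|R_1|=|z|<|1+z|=|R_2|$, we have $|Q_n|>1$ on $\cH$ for every $n\ge1$.
Proposition~\ref{prop:crit} completes the proof.
\end{proof}

No $Q_n$ is identically $1$ here, so the last assertion of
Proposition~\ref{prop:crit} applies too. Taking $r=1$, we obtain the
following corollary, which contains Theorem~\ref{thm:N}.

\begin{cor}
If $\lambda\unrhd\mu$ and $\lambda\ne\mu$, then $\cT_{\lambda,\mu}(N;z)$ has
no zero in $\cH$.
\end{cor}

\begin{rem}\label{rem:credit}
\normalfont
The variable $u$, the monotonicity of $\rho_n$ and the comparison with $u=1$
(where $h_n=\gamma_n$) all appear in \cite{GL}. The functions $f_n$ and $g_n$
of \cite[Section~3]{DNZ} are our $1-h_n$ and $(h_{n+1}-h_n)/(1-h_n)$, and
\eqref{eq:diff} is a rearrangement of the Tur\'an-type recurrence used in
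both papers. The bound $|h_n|\le\gamma_n$ is classical for continued
fractions built on chain sequences; see Wall~\cite{Wall}. What we add is the
use of \eqref{eq:step} as the only induction hypothesis. Its sum controls the
denominators, so they need no separate estimate, and it carries strictness
from $n=2$ to all $n$. For the latter reason $\rho_n$ need not increase
strictly, which is why $r=1/2$ is included.
\end{rem}

\end{document}
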